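\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ori}{\mathfrak{o}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{On the strata of Besse contact spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazzucchelli and Radeschi proved that the strata of a convex contact sphere with periodic Reeb flow are integral homology spheres. We give a short, finite dimensional proof, which requires no index theory and applies to all star-shaped contact spheres. Their theorems on the Ekeland-Hofer spectral invariants and on the perfectness of the Clarke action functional follow as corollaries.
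\end{abstract}

\maketitle

\section{Introduction}
\label{s:introduction}

A \textbf{star-shaped contact sphere} is a smooth closed hypersurface $Y\subset\R^{2n}$ that meets every ray from the origin once and transversely. Its contact form $\alpha$ is the restriction of
\[
\lambda=\tfrac12\big(\langle x,\diff y\rangle-\langle y,\diff x\rangle\big),\qquad (x,y)\in\R^n\times\R^n,
\]
and its Reeb flow $\psi^t$ is generated by the vector field $R$ with $\alpha(R)=1$ and $\diff\alpha(R,\cdot)=0$. The smooth boundary of any convex body around the origin is an example. One calls $Y$ \textbf{Besse} if all the orbits of $\psi^t$ are closed. In this case Wadsley's theorem \cite{Wad75} provides a smallest $\tau>0$ with $\psi^\tau=\id$, and the closed submanifolds
\[
Y_k:=\fix(\psi^{\tau/k}),\qquad k\in\N,
\]
are the \textbf{strata} of $Y$.

The model is an ellipsoid $\{\sum_i\pi|z_i|^2/a_i=1\}\subset\C^n$ with commensurable $a_i$'s. Its Reeb flow rotates the $i$-th coordinate with period $a_i$, so its non-empty strata are coordinate sub-ellipsoids, and hence spheres. Mazzucchelli and Radeschi \cite{MR23} discovered that, homologically, every Besse convex contact sphere behaves in the same way. The purpose of this paper is to give an elementary proof of their theorem. The proof makes no use of convexity.

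\begin{maintheorem}\label{t:main}
Every non-empty stratum $Y_k$ of a Besse star-shaped contact sphere has odd dimension $2d+1$ and satisfies $H_*(Y_k;\Z)\cong H_*(S^{2d+1};\Z)$.
\end{maintheorem}

The other two main results of \cite{MR23} concern the Clarke action functional $\Psi:\Lambda\to(0,\infty)$ of a convex contact sphere, and the Ekeland-Hofer spectral invariants $c_0(Y)\leq c_1(Y)\leq\ldots$ defined by its sublevel sets $\Lambda^{<a}$ (see Section~\ref{ss:Clarke}). In these two statements \textbf{convex} means positively curved. This is also the setting of \cite{MR23}, where the Legendre dual of the Hamiltonian is smooth outside the origin.

On a Besse sphere, the minimal periods of the Reeb orbits have the form $\tau/k$ and are bounded away from zero. Hence the action spectrum $\sigma(Y)=\{c>0\ |\ \fix(\psi^c)\neq\varnothing\}$ is a divergent sequence $\sigma_1<\sigma_2<\ldots$ of rational multiples of $\tau$, and each $\fix(\psi^{\sigma_j})$ is a stratum. We write its dimension as $2d_j-1$.

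\begin{maintheorem}\label{t:spec}
If $Y$ is a Besse convex contact sphere, the sequence $c_0(Y),c_1(Y),\ldots$ lists $\sigma(Y)$ in increasing order, with $\sigma_j$ repeated $d_j$ times.
\end{maintheorem}

\begin{maintheorem}\label{t:perfect}
If $Y$ is a Besse convex contact sphere, then $\Psi$ is perfect in rational $S^1$-equivariant cohomology. That is, for all $0<a<b\leq\infty$, the following sequence is exact:
\[
0\to H^*_{S^1}(\Lambda^{<b},\Lambda^{<a};\Q)\to H^*_{S^1}(\Lambda^{<b};\Q)\to H^*_{S^1}(\Lambda^{<a};\Q)\to0.
\]
\end{maintheorem}

In \cite{MR23}, Theorem~\ref{t:perfect} comes first and the other two are derived from it. Its proof adapts the work of Radeschi and Wilking \cite{RW17} on geodesic flows. It combines a transversality argument in the symplectic group, which orients the negative bundles, with a study of the $p$-torsion in the equivariant cohomology of the sublevel sets.

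A second approach is due to Gutt, Ramos, and Tanny \cite{GRT25}, following the work of \c Cineli, Ginzburg, and G\"urel \cite{CGG24} on Reeb pseudo-rotations. They prove that a Besse star-shaped domain is dynamically convex. They then use the index recurrence theorem, and the Smith inequality in Floer homology \cite{Sei15,SZ21}, to show that its filtered symplectic homology is one-dimensional at every positive level. This gives the analogue of Theorem~\ref{t:spec} for symplectic capacities, and Theorem~\ref{t:main} with coefficients in $\F_2$. The integral version for star-shaped spheres is stated in \cite{GRT25} as an expectation, and is part of a question raised in \cite{MR23}.

Our proof of Theorem~\ref{t:main} takes one idea from \cite{CGG24,GRT25}: the Smith inequality carries a homological bound from a level $c$ down to the levels $c/p^r$, and the levels so reached are dense. We apply it to an open subset $\Omega_{N,t}$ of a Euclidean space, consisting of the closed chains of $N$ orbit segments of duration $t$ with negative action. There are three steps.
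\begin{itemize}
\item As $Nt$ crosses a period $c$, the homology of $\Omega_{N,t}$ changes by that of $\fix(\psi^c)$.
\item If $Nt$ is a multiple of $\tau$, then $\Omega_{N,t}$ is a homology sphere or is empty.
\item The set $\Omega_{N,t}$ is the fixed locus of a $\Z_p$-action on $\Omega_{pN,t}$.
\end{itemize}
The second step replaces all the index theory of the earlier proofs. It rests on the observation that, at a common period, a chain with a single break is not broken at all. The only tools are finite dimensional Morse theory and the classical Smith inequality. No orientability has to be established beforehand, since it follows from the case $p=2$.

The discrete action functional is Chaperon's \cite{Cha84}. Homogeneous generating functions and their one-parameter families go back to Givental \cite{Giv90} and Th\'eret \cite{The98}, and Allais \cite{All20} combined them with the Smith inequality in his work on the Hofer-Zehnder conjecture. The second step is close in spirit to the uniqueness theorem for generating functions \cite{Vit92,The99}, but we prove it directly.

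\subsection{Organization of the paper}
Section~\ref{s:discrete} introduces the discrete action functional and carries out the first step. Section~\ref{s:strata} contains the other two steps and the proof of Theorem~\ref{t:main}. In Section~\ref{s:perfectness} we deduce Theorems~\ref{t:spec} and~\ref{t:perfect}.

\section{The discrete action functional}
\label{s:discrete}

\subsection{The functional setting}
Let $Y$ be a star-shaped contact sphere, and $H:\R^{2n}\to[0,\infty)$ the positively $2$-homogeneous function with $H|_Y\equiv1$. We set $J(x,y)=(-y,x)$ and denote by $\phi^t$ the flow of $J\nabla H$. It is smooth outside the origin, preserves $\lambda$ and $H$, and satisfies $\phi^t(rz)=r\psi^t(z)$ for $z\in Y$ and $r\geq0$. By homogeneity each $\phi^t$ is Lipschitz, and there is $\delta>0$ such that $\|\diff\phi^t-\id\|\leq\frac12$ on $\R^{2n}\setminus\{0\}$ for all $t\in(0,\delta)$. From now on, the time step $t$ lies in $(0,\delta)$.

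We write $\phi^t(x,y)=(x',y')$. The map $\kappa_t(x,y)=(x,y')$ differs from the identity by a $\frac12$-Lipschitz map. It is therefore a bi-Lipschitz homeomorphism of $\R^{2n}$, and a diffeomorphism outside the origin. We can thus use $(t,x,y')$ as independent variables and define
\[
g_t(x,y'):=\tfrac12\big(\langle y'-y,x\rangle+\langle x-x',y'\rangle\big).
\]
The map $\Phi(t,x,y)=(x',y')$ satisfies $\Phi^*\lambda=\lambda+H\,\diff t$, because $\lambda(J\nabla H)=H$. Expanding $\diff g$, we find
\[
\diff g-\langle y'-y,\diff x\rangle-\langle x-x',\diff y'\rangle=\Phi^*\lambda-\lambda=H\,\diff t,
\]
that is,
\begin{equation}\label{e:g}
\partial_xg_t=y'-y,\qquad\partial_{y'}g_t=x-x',\qquad\partial_tg_t=H(x,y).
\end{equation}
In particular, $g$ is $C^{1,1}$ (its differential is locally Lipschitz), and it is smooth where $(x,y')\neq0$.

For $N\geq2$, let $V_N=(\R^{2n})^{\Z_N}$ be the space of cyclic sequences $w=(w_j)_{j\in\Z_N}$, with $w_j=(x_j,y_j)$. The \textbf{discrete action functional} is
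\[
F=F_{N,t}:V_N\to\R,\qquad F(w)=\sum_{j\in\Z_N}\Big(\langle x_j,y_{j+1}-y_j\rangle-g_t(x_j,y_{j+1})\Big).
\]
It is positively $2$-homogeneous, so that $\langle\nabla F(w),w\rangle=2F(w)$. By \eqref{e:g}, we have $\partial_tF_{N,t}(w)<0$ for $w\neq0$. Hence the open cones
\[
\Omega_{N,t}:=\{w\in V_N\ |\ F_{N,t}(w)<0\}
\]
increase with $t$.

\subsection{Critical points}
A point $w\in V_N$ determines a chain of $N$ orbit segments of duration $t$, which start at the points $z_j:=\kappa_t^{-1}(x_j,y_{j+1})$. We can write $z_j=(x_j,\eta_j)$ and $\phi^t(z_{j-1})=(\xi_j,y_j)$. By \eqref{e:g}, the gradient of $F$ in the variable $w_j$ is $\nabla_jF=(\eta_j-y_j,\,\xi_j-x_j)$. Therefore
\begin{equation}\label{e:jump}
J\nabla_jF(w)=z_j-\phi^t(z_{j-1}),\qquad |z_j-w_j|\leq|\nabla_jF(w)|.
\end{equation}
Thus the gradient of $F$ records the jumps of the chain.

\begin{lem}\label{l:critical}
The critical points of $F_{N,t}$ are the sequences $w_j=\phi^{jt}(w_0)$ with $w_0\in\fix(\phi^{Nt})$, and they all have value $0$. If $w_0\neq0$, then $F$ is smooth in $(t,w)$ near such a point, and
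$\ker\diff^2F(w)\cong\ker(\diff\phi^{Nt}(w_0)-\id)$.
\end{lem}

\begin{proof}
If $\nabla F(w)=0$, then \eqref{e:jump} gives $w_j=z_j=\phi^t(z_{j-1})$ for all $j$. Conversely, if $w_{j+1}=\phi^t(w_j)$ for all $j$, then $z_j=w_j$ and all jumps vanish. The critical value is $0$ by homogeneity. If $w_0\neq0$, no $z_j$ vanishes, so $F$ is smooth and $w\mapsto(z_j)$ is a local diffeomorphism. Differentiating \eqref{e:jump} identifies $\ker\diff^2F(w)$ with the space of cyclic sequences $(\zeta_j)$ such that $\zeta_j=\diff\phi^t(z_{j-1})\zeta_{j-1}$.
\end{proof}

\subsection{Crossing a period}
We shall apply Morse-Bott theory \cite{Bot54} to $C^{1,1}$ functions that are smooth near their critical set. This regularity suffices, since the gradient flow is well defined and the Morse lemma is local. For a prime $p$, we denote by $\beta_p(\cdot)$ the total dimension of the homology $H_*(\,\cdot\,;\F_p)$ of a space or of a pair.

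Assume that $Y$ is Besse, and let $c\in\sigma(Y)$. We fix $N\geq2$ with $c/N<\delta$, and an open interval $I\subset(0,\delta)$ around $c/N$ such that $Nt\notin\sigma(Y)$ for all $t\in I\setminus\{c/N\}$.

\begin{lem}\label{l:crossing}
Each connected component $K$ of $\fix(\psi^c)$ carries a real vector bundle, with orientation local system $\ori_K$, such that
\[
\beta_p(\Omega_{N,s'},\Omega_{N,s})=\sum_K\dim H_*(K;\ori_K\otimes\F_p)
\]
for all primes $p$ and all $s,s'\in I$ with $s<c/N<s'$.
\end{lem}

\begin{proof}
Let $S\subset V_N$ be the unit sphere, and $U\subset S$ the set of those $w$ such that $F_{N,t}(w)=0$ for some $t\in I$. Since $\partial_tF<0$, such a $t=T(w)$ is unique. By the implicit function theorem, $U$ is open and $T:U\to I$ is $C^{1,1}$. Moreover, $T$ is proper and $U\cap\Omega_{N,t}=\{T<t\}$ for $t\in I$. The set $S\cap\Omega_{N,s'}$ is the union of the open sets $S\cap\Omega_{N,s}$ and $\{T<s'\}$. Radial projection and excision thus give
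\[
H_*(\Omega_{N,s'},\Omega_{N,s})\cong H_*(\{T<s'\},\{T<s\}).
\]

At a point $w\in U$, the differential $\diff T$ is a positive multiple of $\diff F_{N,T(w)}|_{w^\perp}$, while the radial derivative of $F_{N,T(w)}$ vanishes by homogeneity. Hence $w\in\crit(T)$ if and only if $\nabla F_{N,T(w)}(w)=0$. By Lemma~\ref{l:critical}, the only critical value of $T$ is $c/N$, and $\crit(T)$ is the embedded copy of $\fix(\psi^c)$ obtained by normalizing the sequences $(\phi^{jc/N}(z))_j$ with $z\in\fix(\psi^c)$.

Near such a point $w$ the function $T$ is smooth, and $\diff^2T(w)$ is a positive multiple of $\diff^2F_{N,c/N}(w)|_{w^\perp}$. Since $w\in\ker\diff^2F_{N,c/N}(w)$ by homogeneity, the nullity of $T$ at $w$ is
\[
\dim\ker(\diff\phi^c(z)-\id)-1=\dim\ker(\diff\psi^c(z)-\id).
\]
This is the dimension of $\fix(\psi^c)$ at $z$, because $\psi^c$ has finite order. So $T$ is Morse-Bott, and the claim is the Thom isomorphism for the negative bundles of its critical manifolds.
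\end{proof}

\section{Topology of the strata}
\label{s:strata}

\subsection{Common periods}

\begin{prop}\label{p:sphere}
If $\phi^{Nt}=\id$, then $\Omega_{N,t}$ is empty or has the homology of a sphere. In particular $\beta_p(\Omega_{N,t})\leq2$ for every prime $p$.
\end{prop}

\begin{proof}
We write $\Omega=\Omega_{N,t}$ and $w=(a,v)$, where $a=w_0\in\R^{2n}$ and $v=(w_1,\ldots,w_{N-1})\in W:=(\R^{2n})^{N-1}$. For each $a$, we set $v(a):=(\phi^t(a),\ldots,\phi^{(N-1)t}(a))$. By Lemma~\ref{l:critical}, $(a,v(a))$ is a critical point of $F$. We claim that there is a constant $C$ such that
\begin{equation}\label{e:estimate}
|\nabla_aF(a,v)|+|v-v(a)|\leq C\,|\nabla_vF(a,v)|,\qquad\forall(a,v)\in V_N.
\end{equation}
Indeed, set $\epsilon=|\nabla_vF(a,v)|$. By \eqref{e:jump}, the jumps with $j=1,\ldots,N-1$ have size at most $\epsilon$. Since $\phi^t$ is Lipschitz, we obtain $z_j=\phi^{jt}(z_0)+O(\epsilon)$ for $0\leq j\leq N-1$, and
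\[
\phi^t(z_{N-1})=\phi^{Nt}(z_0)+O(\epsilon)=z_0+O(\epsilon),
\]
with constants independent of $(a,v)$. So the remaining jump, which is $J\nabla_aF$, is $O(\epsilon)$ too. The inequality in \eqref{e:jump} now gives $w_j=z_j+O(\epsilon)$ for all $j$. Hence $w_j=\phi^{jt}(a)+O(\epsilon)$, which proves \eqref{e:estimate}.

We fix $a_0\neq0$ and consider $f:=F(a_0,\cdot):W\to\R$. By \eqref{e:estimate}, we have $|v-v(a_0)|\leq C|\nabla f(v)|$. Therefore $f$ satisfies the Palais-Smale condition, and its only critical point is $v(a_0)$. There $f$ vanishes and is smooth, and the same inequality shows that the Hessian is non-degenerate. If $i$ denotes its index, Morse theory gives
\[
H_*(W,\{f<0\})\cong H_*(D^i,\partial D^i).
\]
Since $W$ is contractible, $\{f<0\}$ has the homology of $S^{i-1}$, where $S^{-1}=\varnothing$.

It remains to show that $\Omega$ is homeomorphic to $\R^{2n}\times\{f<0\}$. The partial gradient $\nabla_vF$ does not vanish on $\Omega$, since by \eqref{e:estimate} its zeros are critical points of $F$, where $F=0$. For $u\in\R^{2n}$ we can thus define on $\Omega$ the vector field
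\[
Z_u:=\bigg(u,\ -\frac{\langle\nabla_aF,u\rangle}{|\nabla_vF|^2}\,\nabla_vF\bigg).
\]
It is locally Lipschitz, linear in $u$, and satisfies $\diff F(Z_u)=0$. By \eqref{e:estimate}, its norm is at most $(1+C)|u|$. Its trajectories have bounded speed and stay in negative level sets of $F$, which are closed in $V_N$, so its flow $\chi_u^s$ is complete. The map
\[
\R^{2n}\times\{f<0\}\to\Omega,\qquad(u,v)\mapsto\chi^1_u(a_0,v),
\]
is a homeomorphism. Its inverse is obtained by following $Z_{a-a_0}$ from $(a,v)$ for time $-1$.
\end{proof}

\subsection{Iteration}
We need the following case of a classical result \cite[Th.~III.7.9]{Bre72}.

\begin{thm}[Smith inequality]\label{t:Smith}
Let $p$ be a prime, and $\Omega$ an invariant open subset of a finite dimensional real representation of $\Z_p$. Then the fixed locus satisfies $\beta_p(\Omega^{\Z_p})\leq\beta_p(\Omega)$.
\hfill\qed
\end{thm}

\begin{lem}\label{l:iteration}
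Let $Y$ be Besse and $p$ a prime. If $Nt=m\tau/p^r$ for some $m,r\in\N$, then $\beta_p(\Omega_{N,t})\leq2$.
\end{lem}

\begin{proof}
The shift $j\mapsto j+N$ generates a linear $\Z_p$-action on $V_{pN}$ that preserves $F_{pN,t}$. Its fixed subspace is $V_N$, on which $F_{pN,t}=p\,F_{N,t}$. Hence $\Omega_{N,t}$ is the fixed locus of $\Omega_{pN,t}$. Applying Theorem~\ref{t:Smith} $r$ times, we get
\[
\beta_p(\Omega_{N,t})\leq\beta_p(\Omega_{pN,t})\leq\ldots\leq\beta_p(\Omega_{p^rN,t}).
\]
Since $\phi^{p^rNt}=\phi^{m\tau}=\id$, the last term is at most $2$ by Proposition~\ref{p:sphere}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
Let $Y_k$ be non-empty, set $c=\tau/k$, and choose $N$ and $I$ as in Lemma~\ref{l:crossing}. For any prime $p$, the numbers $m\tau/(p^rN)$ are dense in $I$. By Lemma~\ref{l:iteration}, we can find $s<c/N<s'$ in $I$ such that $\beta_p(\Omega_{N,s})\leq2$ and $\beta_p(\Omega_{N,s'})\leq2$. It follows that $\beta_p(\Omega_{N,s'},\Omega_{N,s})\leq2$. This is clear if $\Omega_{N,s}$ is empty, and otherwise it follows from the exact sequence of the pair in reduced homology. Lemma~\ref{l:crossing} now gives
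\begin{equation}\label{e:bound}
\sum_{K\in\pi_0(Y_k)}\dim H_*(K;\ori_K\otimes\F_p)\leq2\qquad\text{for every prime }p.
\end{equation}

We first take $p=2$, so that the local systems are trivial. Each $K$ is a closed manifold of positive dimension, since it contains a Reeb orbit, and therefore contributes at least $2$ to the sum. Hence $Y_k$ is connected and has the $\F_2$-homology of a sphere. If $\dim Y_k=1$, then $Y_k$ is a circle and we are done.

Otherwise $H^1(Y_k;\F_2)=0$, and all vector bundles over $Y_k$ are orientable. In particular $Y_k$ is orientable, and \eqref{e:bound} reads $\beta_p(Y_k)\leq2$ for every $p$. The bottom and top degrees already account for two dimensions. So, for $0<i<\dim Y_k$, the subgroup $H_i(Y_k;\Z)\otimes\F_p\subseteq H_i(Y_k;\F_p)$ vanishes for every $p$. As $H_i(Y_k;\Z)$ is finitely generated, it is zero. Thus $Y_k$ is an integral homology sphere. Its dimension is odd, because it carries the nowhere vanishing vector field $R$.
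\hfill\qed

\section{Perfectness of the Clarke action functional}
\label{s:perfectness}

\subsection{The functional setting}\label{ss:Clarke}
In this section $Y$ is convex, and $H^*(\zeta)=\max_z(\langle\zeta,z\rangle-H(z))$ is the Legendre dual of $H$. Let $S^1=\R/\Z$. For a loop $u=\dot\gamma\in L^2(S^1,\R^{2n})$ with zero mean, we set
\[
\A(u)=\frac12\int_{S^1}\langle J\gamma,\dot\gamma\rangle\,\diff t,\qquad\G(u)=\int_{S^1}H^*(-Ju)\,\diff t.
\]
The \textbf{Clarke action functional} is $\Psi=1/\A$ on the space $\Lambda=\{\G=1,\ \A>0\}$. It is invariant under time translations, and we write $\Lambda^{<a}=\{\Psi<a\}$. Equivariant cohomology is taken with rational coefficients, and $e$ denotes a generator of $H^2(BS^1;\Q)$, as well as its pull-backs. The \textbf{Ekeland-Hofer spectral invariants} are
\[
c_i(Y)=\inf\big\{a>0\ \big|\ e^i\neq0\text{ in }H^*_{S^1}(\Lambda^{<a})\big\},\qquad i\geq0.
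\]

The quadratic form $\A$ is diagonal in the Fourier decomposition, positive on the positive frequencies and negative on the negative ones. Shrinking the latter retracts $\{\A>0\}$ onto an infinite dimensional Hilbert space minus its origin. Hence $\Lambda$ is contractible, and $H^*_{S^1}(\Lambda)=\Q[e]$.

We quote the standard variational facts, which hold for every convex contact sphere. For (i) see \cite{Cla79}, \cite{EH87}, and \cite[Th.~I.4.6]{Eke90}. For (ii) see \cite[Sec.~II.2]{EH87} and the summary in \cite[Sec.~2.3]{BBLM}.

\begin{thm}[Clarke, Ekeland, Hofer]\label{t:EH}
\leavevmode
\begin{itemize}
\item[(i)] The critical points of $\Psi$ with value $c$ are the loops $u_z(t)=R(\psi^{ct}(z))$, for $z\in\fix(\psi^c)$. The Hessian of $\Psi$ at $u_z$ has nullity $\dim\ker(\diff\psi^c(z)-\id)$ and finite index
\begin{equation}\label{e:index}
\ind(u_z)=\sum_{0<t<c}\dim\ker(\diff\phi^t(z)-\id).
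\end{equation}
\item[(ii)] For each $\ell>\inf\Psi$ there are a finite dimensional $S^1$-manifold $M$ and an equivariant embedding $\iota:M\to\Lambda^{<\ell}$ with the following properties. The function $h=\Psi\circ\iota$ is $C^{1,1}$. For $a<\ell$, the set $\{h\leq a\}$ is compact, and $\iota:\{h<a\}\to\Lambda^{<a}$ is an equivariant homotopy equivalence. Near $\crit(h)$, the function $h$ is smooth and $\iota$ is a smooth embedding. Finally, $\iota$ maps $\crit(h)$ bijectively onto $\crit(\Psi)\cap\Lambda^{<\ell}$, preserving index and nullity.
\hfill\qed
\end{itemize}
\end{thm}

Assume now that $Y$ is Besse. By (i), the critical set $K_j$ at level $\sigma_j$ is a non-degenerate critical manifold diffeomorphic to $\fix(\psi^{\sigma_j})$. By Theorem~\ref{t:main}, it is an integral homology sphere of dimension $2d_j-1$. We use (ii), with $\ell$ as large as needed, and denote by $E_j\to K_j$ the negative bundle of $h$. It is an $S^1$-equivariant vector bundle, and $\diff\iota$ identifies its fibers with maximal negative subspaces of the Hessian of $\Psi$.

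By Morse-Bott theory, $\Lambda^{<\sigma_1}$ is empty, and $H^*_{S^1}(\Lambda^{<b},\Lambda^{<a})$ vanishes when $[a,b)$ contains no critical value. If $\sigma_j$ is the only critical value in $[a,b)$ and $E_j$ is orientable, then
\begin{equation}\label{e:local}
H^*_{S^1}(\Lambda^{<b},\Lambda^{<a})\cong H^{*-\ind(K_j)}_{S^1}(K_j).
\end{equation}

\subsection{Orientability of the negative bundles}
The parity in the next lemma is due to Ginzburg, G\"urel, and Mazzucchelli \cite{GGM21}, and the orientability to Mazzucchelli and Radeschi \cite{MR23}. With Theorem~\ref{t:main} at hand, both follow from one determinant. The underlying link between index parity and orientability is familiar from the theory of closed geodesics, see for instance \cite{Wil01}.

\begin{lem}\label{l:orientability}
For each $j$, the index $\ind(K_j)$ is even and $E_j$ is orientable.
\end{lem}

\begin{proof}
The iteration map $u\mapsto u^k$, where $u^k(t)=u(kt)$, identifies $\Lambda$ with the fixed locus of $\Z_k\subset S^1$, and multiplies $\Psi$ by $k$. Let $u$ be a critical point, $E$ the fiber of the negative bundle at $u^k$, and $\theta$ a generator of $\Z_k$. The tangent space at $u^k$ is the sum of its $\theta$-fixed subspace and of the kernel of the averaging over $\Z_k$. These two summands are orthogonal for the Hessian, and $E$ splits accordingly. Hence the $\theta$-fixed subspace of $E$ has dimension $\ind(u)$. Since $\theta$ has finite order,
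\begin{equation}\label{e:det}
\det(\theta|_E)=(-1)^{\ind(u^k)-\ind(u)}.
\end{equation}

Assume $n\geq2$, and let $\sigma_l$ be a common multiple of $\tau$, $\sigma_1$, and $\sigma_j$. Then $K_l\cong Y$ is simply connected, so $E_l$ is orientable, and the connected group $S^1$ preserves its orientations. Thus the determinant in \eqref{e:det} equals $1$ whenever $u^k\in K_l$. Taking $u\in K_j$ and then $u\in K_1$, we obtain
\[
\ind(K_j)\equiv\ind(K_l)\equiv\ind(K_1)\pmod2.
\]
As $K_1$ consists of minimizers, $\ind(K_1)=0$, and so $\ind(K_j)$ is even. If $n=1$, then $\sigma_j=j\tau$ and $\phi^\tau=\id$, and \eqref{e:index} gives $\ind(K_j)=j\,\ind(K_1)+2(j-1)=2(j-1)$.

If $\dim K_j\geq3$, then $H^1(K_j;\F_2)=0$, and $E_j$ is orientable. Otherwise $K_j$ is a single $S^1$-orbit, say with isotropy $\Z_k$. It is then the orbit of $u^k$ for some critical point $u$, and $E_j\cong S^1\times_{\Z_k}E$. Since all indices are even, \eqref{e:det} gives $\det(\theta|_E)=1$, so $E_j$ is orientable in this case too.
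\end{proof}

\subsection{Proof of Theorems~\ref{t:spec} and~\ref{t:perfect}}
We conclude with the lacunary principle, as in \cite{MR23}. The circle acts on $K_j$ with finite isotropy, so $H^*_{S^1}(K_j)\cong H^*(K_j/S^1;\Q)$ vanishes above degree $2d_j-2$. Since $K_j$ is a homology sphere, the Gysin sequence gives $H^*_{S^1}(K_j)=\Q[e]/(e^{d_j})$. By Lemma~\ref{l:orientability}, the group \eqref{e:local} therefore has dimension $d_j$ and vanishes in odd degrees.

By induction on the number of critical values in $[a,b)$, using the exact sequences of triples, $H^*_{S^1}(\Lambda^{<b},\Lambda^{<a})$ vanishes in odd degrees for all $0<a<b<\infty$, and
\begin{equation}\label{e:dimension}
\dim H^*_{S^1}(\Lambda^{<b},\Lambda^{<a})=\sum_{a\leq\sigma_j<b}d_j.
\end{equation}
This includes the absolute groups, as $\Lambda^{<\sigma_1}=\varnothing$. The vanishing in odd degrees persists for $b=\infty$, because rational cohomology is dual to homology, and homology commutes with increasing unions of open sets. So all connecting homomorphisms of the pairs $(\Lambda^{<b},\Lambda^{<a})$ are zero, which is Theorem~\ref{t:perfect}.

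In particular, $H^*_{S^1}(\Lambda^{<a})$ is a graded quotient ring of $H^*_{S^1}(\Lambda)=\Q[e]$. Set $r_0=0$ and $r_j=d_1+\ldots+d_j$. By \eqref{e:dimension},
\[
H^*_{S^1}(\Lambda^{<a})=\Q[e]/(e^{r_j}),\qquad\forall a\in(\sigma_j,\sigma_{j+1}].
\]
Hence $c_i(Y)=\sigma_j$ precisely when $r_{j-1}\leq i<r_j$, which is Theorem~\ref{t:spec}.
\hfill\qed

\end{document}
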